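\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Wr}{Wr}
\def\mC{{\mathbb C}}
\def\mZ{{\mathbb Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\E{{\cal E}}
\def\T{{\cal T}}
\def\W{{\cal W}}
\def\ul{\underline}
\def\ov{\overline}
\def\wh{\widehat}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex \medskip}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Schur rings over abelian groups\\ with a cyclic Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
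K.~H.~Leung and S.~H.~Man (1996, 1998) classified the Schur rings over finite
cyclic groups. We extend their classification to every finite abelian group
$H\times P$ with a cyclic Sylow subgroup~$P$: all Schur rings over it are
obtained from Schur rings over sections of~$H$ by four explicit constructions.
This reduces the classification of Schur rings over finite abelian groups to
the groups without nontrivial cyclic Sylow subgroups. The Leung--Man theorem is
not used in the proof and is recovered as a special case.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. A subalgebra $\A$ of $\mC G$ is a {\it Schur ring},
or {\it S-ring}, over~$G$ if it is spanned by the sums $\ul X=\sum_{x\in X}x$,
where $X$ runs over a partition of $G$ that has $\{1\}$ as a class and is
invariant under inversion. The classes are called {\it basic sets}, and their
number is the {\it rank} of~$\A$. A set (a subgroup) $X$ with $\ul X\in\A$ is
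an {\it $\A$-set} (an {\it $\A$-group}), and $\A$ is {\it primitive} if $1$ and
$G$ are the only $\A$-groups. I.~Schur~\cite{S33} proved that a primitive
S-ring over a cyclic group of composite order has rank~$2$. This result has been
strengthened in two directions. H.~Wielandt enlarged the class of
groups~\cite[Theorem~25.4]{W64} (see also~\cite{CMP}), whereas Leung and Man
removed the assumption of primitivity~\cite{LM96,LM98} (see also~\cite{EP11}).
\medskip

\noindent{\bf Theorem (Wielandt).} {\it A primitive S-ring over an abelian group
of composite order with a nontrivial cyclic Sylow subgroup has rank~$2$.}\bull

\noindent{\bf Theorem (Leung--Man).} {\it An S-ring over a cyclic group is a
proper generalized wreath product, or has a tensor factor of rank~$2$, or is
cyclotomic.}\bull

Here $\A$ is {\it cyclotomic} if its basic sets are the orbits of a subgroup of
$\aut(G)$. It is the {\it $E/N$-wreath product}, where $N\le E$ are $\A$-groups,
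if each basic set outside $E$ is a union of $N$-cosets. Such a {\it generalized
wreath product} is {\it proper} if $N\ne1$ and $E\ne G$. It is determined by the
induced S-rings over $E$ and $G/N$, and any two S-rings over these groups that
agree on $E/N$ arise in this way~\cite{EP01}.\medskip

The Leung--Man theorem is the basis of the theory of circulant S-rings. In
particular, Evdokimov, Kov\'acs and Ponomarenko relied on it to find the cyclic
groups over which every S-ring is {\it schurian}, i.e. comes from a permutation
group~\cite{EKP1}. For noncyclic groups no such tool was available, and the
S-rings were described one family of groups at a time~\cite{EKP2,MP,PR,R1,R2}.
This work was completed for the abelian Schur groups by Ryabov~\cite{R1,R2},
who treated, among others, the groups $\mZ_2^2\times\mZ_{p^k}$,
$\mZ_2^2\times\mZ_{pq}$ and $\mZ_2^3\times\mZ_p$.

The earlier general results closest to ours are of two kinds. Evdokimov and
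Ponomarenko~\cite{EPG} extended the Leung--Man theory to products of Galois
rings, for the S-rings that are invariant under all units of the ring. For an
arbitrary S-ring $\A$ over $H\times P$, where $P$ is a Sylow subgroup of
{\it prime} order, a decomposition is known if $H$ or $P$ is not an $\A$-group
(Muzychuk and Somlai~\cite[Section~3]{MS}; see also \cite[Lemma~6.2]{EKP2}
and~\cite[Section~5]{R1}). If both are $\A$-groups, the form of a single basic
set is given in~\cite[Section~3]{R2}.\medskip

In this paper we prove a common generalization of the theorems of Wielandt and
Leung--Man. For this we need a relative version of a cyclotomic S-ring. An
{\it algebraic automorphism} of an S-ring is a permutation of its basic sets
that preserves the structure constants.\medskip

\noindent{\bf Definition.} {\it Let $\B$ be an S-ring over an abelian group $H$,
and $C$ a cyclic group of order coprime to~$|H|$. Let a group $K\le\aut(C)$ act
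on $\B$ by algebraic automorphisms. The S-ring over $H\times C$ with basic sets
$$
\bigcup_{\gamma\in K}Y^\gamma\times\{u^\gamma\}\qquad
(Y\text{ a basic set of }\B,\ \ u\in C)
$$
is denoted by $\cyc(\B,K)$ and is called a cyclotomic extension of~$\B$.}\medskip

This is a special case of algebraic fusion. For $H=1$ it gives the cyclotomic
S-rings over~$C$. One more construction is needed, and it appears to be new. It
starts with a generalized wreath product and splits some of its basic sets as
prescribed by a cyclotomic extension (Definition~\ref{d:split}).

\begin{theorem}\label{t:main}
Let $G=H\times P$ be a finite abelian group with a cyclic Sylow $p$-subgroup
$P\ne1$. Then the S-rings over $G$ are exactly the following (partially
overlapping) rings:
\begin{enumerate}
\tm{1} proper generalized wreath products,
\tm{2} tensor products $\A_D\otimes\A_N$ where $G=D\times N$, $P\le N$ and
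$\rk(\A_N)=2$,
\tm{3} cyclotomic extensions of S-rings over~$H$,
\tm{4} for $|P|>p$, splittings of $U/L$-wreath products by cyclotomic extensions
of S-rings over $H$, where $|L|=|G/U|=p$.
\end{enumerate}
\end{theorem}

In each case the S-ring is made of S-rings over proper sections of~$G$ and,
in case~(2), an S-ring of rank~$2$. Thus induction gives the following result.

\begin{corollary}
Every S-ring over a finite abelian group $G$ is obtained by the constructions of
Theorem~\ref{t:main} from S-rings of rank~$2$ and S-rings over those sections
of~$G$ that have no nontrivial cyclic Sylow subgroup.\bull
\end{corollary}

The fourth construction cannot be omitted (Section~\ref{s:example}). However, it
is needed only for small primes. For the other primes the classification takes
the same form as for cyclic groups, and all of them can be treated at once.

\begin{theorem}\label{t:hall}
Let $G=H\times C$ where $H$ is abelian and $C$ is cyclic of order coprime
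to~$|H|$. Suppose that $p>|H|$ for every prime $p$ such that $p^2$ divides $|C|$.
Then an S-ring over $G$ is a proper generalized wreath product, or has a tensor
factor of rank~$2$ over a group $N$ with $N\cap C\ne1$, or is a cyclotomic
extension of an S-ring over~$H$.
\end{theorem}

For $H=1$ this is the Leung--Man theorem. In general, the hypothesis holds if
$C$ is the product of the Sylow subgroups of $G$ that have prime order. Then
$|H|$ is a powerful number. If $a(h)$ counts the abelian groups of order~$h$,
the sum of $a(h)/h$ over the powerful numbers converges. So for any
$\varepsilon>0$ a finite list of groups~$H$ is enough to describe the S-rings over
all but a proportion $\varepsilon$ of the abelian groups of order at most~$x$,
for all large~$x$.

We stress that these results are relative to~$H$. They say nothing about the
groups all of whose Sylow subgroups are noncyclic. There even the primitive
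S-rings are not classified.\medskip

A tensor product is schurian exactly when its factors are, and a schurity
criterion for generalized wreath products was found in~\cite{EP11}. The next
theorem settles the remaining case of Theorem~\ref{t:hall}.

\begin{theorem}\label{t:schur}
The S-ring $\cyc(\B,K)$ is schurian if and only if $\B$ is schurian and each
$\gamma\in K$ acts on $\B$ as an algebraic automorphism induced by a permutation
of~$H$.
\end{theorem}

We now describe the proof of Theorem~\ref{t:main}. In Section~\ref{s:suff} the
cyclotomic extensions are characterized as the S-rings invariant under a certain
algebra of operators. Call $\A$ {\it dense} if $H$ and all subgroups of~$P$ are
$\A$-groups. In Section~\ref{s:dense} we show that the largest invariant
subspace of a dense S-ring is again an S-ring. In Section~\ref{s:nondense} we
prove that a non-dense S-ring is of type~(1) or~(2). The key step there compares
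the distribution of the norm of an element of~$\A$ with that of its Fourier
transform. The proofs are completed in Sections~\ref{s:proof}
and~\ref{s:schur}. Apart from the Wielandt theorem, we use only the standard
facts collected in Section~\ref{s:aux}. The use of duality follows~\cite{EPG}.
\medskip

{\bf Notation.} All groups carrying S-rings are finite and abelian. Elements of
$\mC G$ are treated as functions on~$G$, and $\circ$ is their pointwise product.
A subspace of $\mC G$ is an S-ring if and only if it contains $1$ and $\ul G$ and
is closed under both products and inversion. We put
$\rad(X)=\{g:\ gX=X\}$ and $\|F\|^2=\sum_g|F(g)|^2$. The S-ring induced on an
$\A$-section $S$ is denoted by~$\A_S$. For subgroups $N\le E$, the space of
functions constant on every $N$-coset outside~$E$ is denoted by $\Wr(E,N)$.

The Fourier transform of $F$ is the function
$\wh F(\lambda)=\sum_gF(g)\lambda(g)$ on the character group~$\wh G$. We put
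$\wh\A=\{\wh F:\ F\in\A\}$, and write $E^\perp$ for the annihilator of a
subgroup~$E$.

If $G=H\times C$ with $C$ cyclic of order coprime to $|H|$, then $\aut(C)$ acts
on~$G$, fixing $H$ pointwise. The stabilizer of a set $X$ is denoted by $K_X$.
For a character $\chi$ of $\aut(C)$ we put
$$
E_\chi=\{e\in\mC C:\ e(u^\gamma)=\chi(\gamma)e(u)\
\text{ for all }u\in C,\ \gamma\in\aut(C)\}.
$$
Then $\mC C=\bigoplus_\chi E_\chi$, and each $E_\chi$ contains a function whose
support is the set of generators of~$C$.

When $C=P$ is of order $p^k$, we use the following notation, both for $G$ and
for $\wh G=P^\perp\times H^\perp$.
\begin{itemize}
\item $P_j$ is the subgroup of order $p^j$, $\ L=P_1$ and $U=H\times P_{k-1}$.
An element $hu$ ($h\in H$, $u\in P$) has {\it level} $j$ if $|u|=p^j$. We put
$\tau(hu)=hu^p$.
\item $\Gamma=\aut(P)=(\mZ/p^k\mZ)^\times$, and $\Gamma_j$ is the pointwise
stabilizer of~$P_j$. If $x$ has level $j\ge2$, its $\Gamma_{j-1}$-orbit is~$xL$.
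\item $c(\chi)$ is the least $j$ such that $\chi$ is trivial on $\Gamma_j$. We
fix a generator $u_k$ of~$P$ and put $u_j=u_k^{p^{k-j}}$. Then $E_\chi$ has the basis
$$
e_{j,\chi}=\sum_{\gamma\in\Gamma/\Gamma_j}\chi(\gamma)\,u_j^\gamma,\qquad
c(\chi)\le j\le k.
$$
\item For $k\ge2$, $\ \sigma=1+p^{k-1}$ is a generator of $\Gamma_{k-1}$, and
$\Theta=1-\frac1p\sum_{i=0}^{p-1}\sigma^i$ is the corresponding projection
on~$\mC G$. Its kernel, the space of $\sigma$-invariant elements, is $\Wr(U,L)$.
\end{itemize}

\section{Sufficiency in Theorem~\ref{t:main}}\label{s:suff}

The rings (1) and (2) are known to be S-rings. So is $\cyc(\B,K)$, because it
consists of the fixed points of a group of algebraic automorphisms of
$\B\otimes\mC C$. In this section we characterize these rings and introduce the
fourth construction.

Let $G=H\times C$. Denote by $\E(C)=\bigoplus_\chi\End(E_\chi)$ the algebra of all
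operators on $\mC C$ that commute with $\aut(C)$. It acts on
$\mC G=\mC H\otimes\mC C$. A subspace of $\mC G$ is called {\it $C$-stable} if it
is $\E(C)$-invariant. Equivalently, it has the form
\begin{equation}\label{e:stable}
\bigoplus_\chi M_\chi\otimes E_\chi
\end{equation}
for some subspaces $M_\chi$ of $\mC H$. Since $\E(C)$ is the tensor product of the
algebras $\E(P)$ over the Sylow subgroups $P$ of $C$, a subspace is $C$-stable if
and only if it is $P$-stable for all such~$P$. The Fourier transform takes
$E_\chi$ onto $E_{\ov\chi}$, and hence preserves stability.

\begin{theorem}\label{t:stable}
An S-ring $\A$ over $H\times C$ is a cyclotomic extension of an S-ring over $H$ if
and only if it is $C$-stable.
\end{theorem}
\proof The necessity holds because $\E(C)$ commutes with the action of $K$ on
$\B\otimes\mC C$. Conversely, let $\A$ have the form~\eqref{e:stable}. Both
products map $E_\chi\times E_\psi$ to $E_{\chi\psi}$. The pointwise one is not
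identically zero there, as is seen on the generators of~$C$. By the Fourier
transform, neither is the ordinary one. Therefore
\begin{equation}\label{e:graded}
M_\chi\circ M_\psi\subset M_{\chi\psi}\qquad\text{and}\qquad
M_\chi M_\psi\subset M_{\chi\psi}.
\end{equation}
Besides, $1$ and $\ul H$ lie in $M_1$, inversion preserves each $M_\chi$, and
complex conjugation takes $M_\chi$ to $M_{\ov\chi}$. So $\B=\sum_\chi M_\chi$ is an
S-ring over~$H$.

By~\eqref{e:graded}, the set $\Lambda=\{\chi:\ 1\in M_\chi\}$ is a group, and
$M_\chi$ depends only on the coset $\chi\Lambda$. Suppose that $f\in M_\chi$ and
$g\in M_\psi$ are not orthogonal. Put $g^*(h)=\ov{g(h^{-1})}$. Then
$(fg^*)\circ1$ is a nonzero multiple of $1$ lying in $M_{\chi\ov\psi}$, so that
$\chi\Lambda=\psi\Lambda$. Thus $\B$ is the direct sum of the spaces $M_\chi$ taken
over the cosets of~$\Lambda$.

Let $K\le\aut(C)$ be the annihilator of $\Lambda$, and let $\gamma\in K$ act on
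$M_\chi$ as the scalar $\chi(\gamma)$. By~\eqref{e:graded} this action on $\B$
preserves both products. So $\gamma$ permutes the minimal $\circ$-idempotents,
i.e. the basic sets, and is an algebraic automorphism. Since $\gamma$ acts on
$E_\chi$ as $\ov{\chi(\gamma)}$, the $K$-fixed part of $\B\otimes\mC C$ is the
space~\eqref{e:stable}.\bull

In the rest of the section $G=H\times P$ and $k\ge2$. By Lemma~\ref{l:mult},
$\sigma$ permutes the basic sets of any S-ring over~$G$. A basic set $X$ with
$X^\sigma\ne X$ contains no fixed point of $\sigma$. So it lies outside $U$, and
$XL$ is the union of the sets $X^{\sigma^i}$.

\begin{definition}\label{d:split}
Let $\W$ be an S-ring over $G$ which is the $U/L$-wreath product, and $\T$ a
cyclotomic extension of an S-ring over~$H$. Suppose that
\begin{enumerate}
\tm{a} every $\sigma$-invariant element of $\T$ belongs to $\W$,
\tm{b} if $X$ is a basic set of $\T$ and $X^\sigma\ne X$, then $XL$ is a basic set
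of~$\W$,
\tm{c} condition {\rm(b)} holds also for the dual S-rings $\wh\T$ and $\wh\W$.
\end{enumerate}
Then the space $\W+\T$ is called the splitting of $\W$ by $\T$.
\end{definition}

\begin{theorem}\label{t:split}
The splitting of $\W$ by $\T$ is an S-ring. Its basic sets are the sets~$X$ from
condition~{\rm(b)} and the basic sets of $\W$ disjoint from all of them.
\end{theorem}
\proof By~(a) we have $\W+\T=\W\oplus\Theta\T$. The space $\Theta\T$ is spanned
by the elements $\ul X-\ul{X^\sigma}$ with $X$ as in~(b). Such an element is
supported in the basic set $XL$ of $\W$. Hence
$\W\circ\Theta\T\subset\Theta\T$. The Fourier transform commutes with $\Theta$, so
in the same way~(c) yields $\W\cdot\Theta\T\subset\Theta\T$. As $\W$ and $\T$ are
S-rings, it follows that their sum is one too. The listed sets form a partition
of~$G$ into $(\W+\T)$-sets, and every element of $\W\oplus\Theta\T$ is constant on
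each of them.\bull

\section{Dense S-rings}\label{s:dense}

Throughout this section $\A$ is an S-ring over $G=H\times P$. A basic set $X$ is
called {\it pure of level $j$} if all its elements have the same level $j\ge2$
and $X$ is not a union of $L$-cosets. The latter condition means that
$\Gamma_{j-1}\not\le K_X$. In particular, the pure sets of level $k$ are exactly
the basic sets moved by~$\sigma$.

\begin{lemma}\label{l:descent}
Suppose that $H$ and $P$ are $\A$-groups. Let $X$ be a pure basic set of
level~$j$, and $X_i=\tau^{j-i}(X)$ for $0\le i\le j$. Then
\begin{enumerate}
\tm{1} if $i\ge2$ and $(p,i)\ne(2,2)$, then $X_i$ meets each $L$-coset in at most
one element,
\tm{2} every $X_i$ is an $\A$-set,
\tm{3} if $j=k$, then $\A$ is dense.
\end{enumerate}
\end{lemma}
\proof Put $K=K_X$. By Lemma~\ref{l:mult}, a nonempty intersection of $X$ with a
$P$-coset is a $K$-orbit. So the same is true for $X_i$. Suppose that $i\ge2$ and
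two distinct elements of $X_i$ lie in one $L$-coset. Then $K$ contains an element
$\gamma\in\Gamma_{i-1}\setminus\Gamma_i$. Unless $(p,i)=(2,2)$, this gives
$\gamma^{p^{j-i}}\in\Gamma_{j-1}\setminus\Gamma_j$. But $\Gamma_j\le K$ and
$|\Gamma_{j-1}:\Gamma_j|=p$, so $\Gamma_{j-1}\le K$, contrary to purity. This
proves~(1).

The set $X_0$ is the projection of $X$ to $H$, and hence is an $\A$-set
(Lemma~\ref{l:groups}). For the others we use downward induction. Let $X_i$ be an
$\A$-set, $i\ge2$. If it meets each $L$-coset in at most one element, then
$X_{i-1}$ is an $\A$-set by Lemma~\ref{l:mult}. Otherwise $p=i=2$ and
$X_2=X_0\times(P_2\setminus P_1)$. Then $L=P\cap\rad(X_2)$ is an $\A$-group, and
$X_1=X_0\times(L\setminus\{1\})$ is an $\A$-set. This proves~(2). Statement~(3)
follows because $P_i=P\cap\langle X_i\rangle$.\bull

From now on let $\A$ be dense. Then so is $\wh\A$ (Lemma~\ref{l:dual}). The ring
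$\A$ is $\Gamma$-invariant, and the elements of a given level form an $\A$-set.
Therefore
\begin{equation}\label{e:dense}
\A=\bigoplus_\chi\ \bigoplus_{j=c(\chi)}^kM_{j,\chi}\,e_{j,\chi},\qquad
\text{where }\ M_{j,\chi}=\{f\in\mC H:\ fe_{j,\chi}\in\A\}.
\end{equation}
Since $e_{j,1}\in\A_P$, Lemma~\ref{l:groups} gives
\begin{equation}\label{e:triv}
M_{j,1}=\A_H\qquad\text{for all }j.
\end{equation}
Clearly, $\A$ is $P$-stable if and only if the spaces $M_{j,\chi}$ do not depend
on~$j$.

\begin{corollary}\label{c:descent}
Suppose that the support of an element $fe_{j,\chi}\in\A$ is a union of pure
basic sets. Then $f\in M_{i,\chi}$ whenever $c(\chi)\le i\le j$.
\end{corollary}
\proof Extend $\tau^{j-i}$ linearly to $\mC G$. For a pure set $X$ of level $j$,
all fibers of the map $X\to X_i$ have size
$|K_X\cap\Gamma_i:\Gamma_j|$. So $\tau^{j-i}(\ul X)\in\A$ by
Lemma~\ref{l:descent}. Thus $\A$ contains
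$\tau^{j-i}(fe_{j,\chi})=|\Gamma_i:\Gamma_j|\,fe_{i,\chi}$.\bull

The largest $P$-stable subspace of $\A$ will be called the {\it core} of $\A$. It
is the space~\eqref{e:stable} with $M_\chi=\bigcap_jM_{j,\chi}$. Its Fourier
transform is the core of~$\wh\A$.

\begin{theorem}\label{t:core}
The core $\T$ of a dense S-ring $\A$ is a cyclotomic extension of an S-ring
over~$H$. It contains $\ul X$ for every pure basic set $X$ of level~$k$.
\end{theorem}
\proof The components of $\ul X$ in~\eqref{e:dense} have the form $fe_{k,\chi}$.
They are linear combinations of the elements $\ul{X^\gamma}$, $\gamma\in\Gamma$,
and all the sets $X^\gamma$ are pure. So $f\in M_\chi$ by
Corollary~\ref{c:descent}, which proves the second statement.

By Theorem~\ref{t:stable} it remains to show that $\T$ is an S-ring. It is closed
under inversion, and contains $1$ and $\ul G$ by~\eqref{e:triv}. Let
$f\in M_\chi$, $g\in M_\psi$, and $c=\max\{c(\chi),c(\psi)\}$, say $c=c(\chi)$. We
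claim that
$$
f\circ g\in M_{j,\chi\psi}\qquad\text{for }\ c(\chi\psi)\le j\le k.
$$
For $j\ge c$ this follows from the equality
$e_{j,\chi}\circ e_{j,\psi}=e_{j,\chi\psi}$. Let $j<c$. If $c=1$, then
$\chi\psi=1$ and~\eqref{e:triv} applies. Let $c\ge2$. The stabilizer of a basic set
in the support of $fe_{c,\chi}$ lies in the kernel of $\chi$, and so does not
contain $\Gamma_{c-1}$. Thus the support of $(f\circ g)e_{c,\chi\psi}$ is a union
of pure sets, and the claim follows from Corollary~\ref{c:descent}.

So $\T$ is closed under the pointwise product. The same is true for the core
$\wh\T$ of $\wh\A$. Hence $\T$ is closed under the ordinary product as well.\bull

\section{Excluding the non-dense S-rings}\label{s:nondense}

The aim of this section is the following theorem, in which $\A$ is an arbitrary
S-ring over $G=H\times P$.

\begin{theorem}\label{t:nondense}
Suppose that $\A$ is of neither type {\rm(1)} nor type {\rm(2)} of
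Theorem~\ref{t:main}. Then $\A$ is dense. Moreover, if $k\ge2$, then
$\Theta\A\ne0$.
\end{theorem}

Denote by $V$ the largest $\A$-group contained in $H$, and by $Q$ the smallest
$\A$-group containing~$P$. For $k=1$ the first inclusion below is essentially
due to~\cite{EKP2,MS}.

\begin{lemma}\label{l:wreath}
We have $\A\subset\Wr(VP,L)$ and $\A\subset\Wr(U,Q\cap H)$.
\end{lemma}
\proof By Lemma~\ref{l:dual} the second inclusion is the first one for $\wh\A$. To
prove the first, let $X$ be a basic set containing an element $x=hu$ such that
$xL\not\subset X$. We have to show that $h\in V$. Let $j$ be the least level of an
element of~$X$. Then $\Gamma_j\le K_X$. So $yL\subset X$ for every $y\in X$ of
level greater than $\max\{j,1\}$.

Suppose first that $j\le1$. Then the set $\{\tau(y):\ y\in X,\ yL\not\subset X\}$
lies in~$H$ and contains~$h$. It is an $\A$-set by Lemma~\ref{l:mult}. Thus
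$h\in V$.

Now let $j\ge2$. Then $x$ has level $j$, and the image of $\Gamma_{j-1}$ in
$\Gamma/K_X$ has order~$p$. Choose a character $\chi$ of $\Gamma/K_X$ that is
nontrivial on this image and has order~$n$, a power of~$p$. Then $c(\chi)=j$, and
$\A$ contains the element
$$
F=\sum_{\gamma\in\Gamma/K_X}\chi(\gamma)\ul{X^\gamma}=\sum_{i=j}^kf_i\,e_{i,\chi},
\qquad f_i\in\mC H.
$$
The nonzero values of $f=f_j$ are $n$th roots of unity, and $f(h)\ne0$.

Put $\beta=1-\ul L/p$. The Fourier transform of this idempotent of $\mC P$ is the
indicator of the characters of level~$k$. By Lemma~\ref{l:gauss} we have
$\beta F=fe_{j,\chi}$ and $(e_{j,\chi})^n=a\beta$ for a number $a\ne0$. Hence
$$
\beta F^n=(\beta F)^n=a\,f^n\beta.
$$
Modulo a prime ideal over $p$ in the ring generated by the $n$th roots of unity,
$f^n$ is congruent to the sum of the elements $y^n$ with $y$ in the support of $f$.
These elements are distinct because $p$ does not divide $|H|$. So
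$f^n(h^n)\ne0$, and the function $F^n\in\A$ is not constant on the coset $h^nL$.
Thus some basic set meets this coset without containing it. By the first case
$h^n\in V$, whence $h\in V$.\bull

\noindent{\bf Proof of Theorem~\ref{t:nondense}.} Neither $\A$ nor $\wh\A$ is a
proper generalized wreath product. Let $N$ be the smallest $\A$-group
containing~$L$. We observe that
\begin{equation}\label{e:top}
\text{\it the only $\A$-group containing $VP$ is $G$.}
\end{equation}
Indeed, let $E$ be such a group. By Lemma~\ref{l:wreath} the radical of a basic
set outside~$E$ contains $L$, and hence $N$. So $\A$ is the $E/N$-wreath product,
and $E=G$.\medskip

Suppose that $k\ge2$ and $\Theta\A\ne0$. Then there is a basic set $X$ moved by
$\sigma$. It is pure of level $k$ and contains no $L$-coset. So $X\subset VP$ by
Lemma~\ref{l:wreath}, and $VP=V\langle X\rangle$ is an $\A$-group. By~\eqref{e:top},
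$H=V$ is an $\A$-group. The same argument for $\wh\A$ shows that $P$ is an
$\A$-group. Thus $\A$ is dense by Lemma~\ref{l:descent}, as required.\medskip

From now on we assume that $k=1$ or $\Theta\A=0$. We have to prove that $k=1$ and
$\A$ is dense. Let $D$ be the largest $\A$-group contained in~$U$. An $\A$-group
properly containing $D$ does not lie in $U$. So it contains $VP$ and equals~$G$.
Thus $\A_{G/D}$ is primitive. By duality, so is $\A_N$. The Wielandt theorem now
gives
\begin{equation}\label{e:prim}
D=U\ \text{ or }\ \rk(\A_{G/D})=2,\qquad\text{and}\qquad
N=L\ \text{ or }\ \rk(\A_N)=2.
\end{equation}
Let $\Pi$ consist of all $F\in\A$ that vanish on $D$ and satisfy $F\ul N=0$. We
claim that
\begin{equation}\label{e:pi}
\Pi=0\qquad\text{if}\quad k\ge2.
\end{equation}

Suppose on the contrary that $0\ne F\in\Pi$. Denote by $\alpha$ the pointwise
multiplication by $\ul{G\setminus U}$, and by $\beta$ the multiplication by
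$1-\ul L/p$. Both are orthogonal projections. Since $L\le U$, they commute and
$\alpha\beta=\Theta$. If $D=U$, then $\alpha F=F$. Otherwise, by~\eqref{e:prim} the
function $F\circ\ov F\in\A$ has the same sum over each of the $m-1$ nontrivial
cosets of $D$, where $m=|G/D|$. Exactly $m-m/p$ of them lie outside~$U$. So in
either case
$$
\|\alpha F\|^2>\tfrac12\|F\|^2.
$$
Next, $\wh F$ vanishes on $N^\perp$, which is the largest $\wh\A$-group contained in
$L^\perp$. By the same argument, more than half of $\|\wh F\|^2$ comes from outside
$L^\perp$. By the Parseval identity this means that
$$
\|\beta F\|^2>\tfrac12\|F\|^2.
$$
However, $\alpha\beta F=\Theta F=0$. So $\alpha F$ and $\beta F$ are orthogonal, and
$\|\alpha F\|^2+\|\beta F\|^2\le\|F\|^2$. This contradiction proves~\eqref{e:pi}.
\medskip

Suppose that $N\le D$. Then $L\le U$, so $k\ge2$. For a basic set $X$ outside $D$
the element $\ul X-\ul X\,\ul N/|N|$ belongs to $\Pi$, and hence is zero. So $\A$
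is a proper $D/N$-wreath product, which is impossible. Thus $N\not\le D$. Then
$P\le N$, and the primitivity of $\A_N$ and $\A_{G/D}$ implies that $G=D\times N$.
If $N=L$, then $k=1$, $N=P$ and $D=H$, and we are done.

It remains to exclude the case $N\ne L$, in which $\rk(\A_N)=2$. Given $F\in\A$,
let $F_1,F_2\in\A_D$ be the restrictions of $F$ and $F\ul N$ to~$D$. Then
$$
F-F_1-\frac{(F_2-F_1)(\ul N-1)}{|N|-1}\in\Pi.
$$
So $\A=(\A_D\otimes\A_N)+\Pi$. As $\A$ is not of type~(2), we have $\Pi\ne0$, and
$k=1$ by~\eqref{e:pi}. Therefore $V=D$ and $Q=N=P\times N'$, where
$N'=N\cap H\ne1$. Let $F\in\Pi$ and $d\in D$. By Lemma~\ref{l:wreath},
$$
F(dv)=F(duv)=F(du)\qquad\text{for all }\ 1\ne u\in P,\ \ 1\ne v\in N'.
$$
So $F$ is constant on $dN\setminus\{d\}$. It vanishes at $d$ and has zero sum over
$dN$. Thus $F=0$, a contradiction.\bull

\section{Proof of Theorems~\ref{t:main} and~\ref{t:hall}}\label{s:proof}

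\noindent{\bf Proof of Theorem~\ref{t:main}.} The sufficiency was proved in
Section~\ref{s:suff}. Let $\A$ be an S-ring over $G$ of neither type~(1) nor
type~(2). By Theorem~\ref{t:nondense} it is dense. If $k=1$, then $E_\chi$ is
one-dimensional for $\chi\ne1$. So $\A$ is $P$-stable by~\eqref{e:dense}
and~\eqref{e:triv}, and is of type~(3) by Theorem~\ref{t:stable}.

Let $k\ge2$. Denote by $\T$ the core of $\A$, and by $\W$ the set of
$\sigma$-invariant elements of~$\A$. Then $\W$ is an S-ring that contains $\ul U$
and $\ul L$ and lies in $\Wr(U,L)$. So it is the $U/L$-wreath product. By
Theorem~\ref{t:core}, $\T$ is a cyclotomic extension and contains all basic sets
of $\A$ moved by~$\sigma$. Hence $\A=\W+\T$.

Condition~(a) of Definition~\ref{d:split} is clear. Let $X$ be a basic set of $\T$
with $X^\sigma\ne X$. Then $X\cap X^\sigma=\varnothing$. So a basic set of $\A$
inside $X$ is moved by~$\sigma$, is a $\T$-set, and therefore equals~$X$. It
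follows that $XL=\bigcup_iX^{\sigma^i}$ is a basic set of~$\W$, which is
condition~(b). Condition~(c) is obtained by applying this to~$\wh\A$. Thus $\A$ is
of type~(4).\bull

\noindent{\bf Proof of Theorem~\ref{t:hall}.} Suppose that the first two
possibilities do not hold for an S-ring~$\A$. Then Theorem~\ref{t:nondense}
applies to each Sylow subgroup $P\ne1$ of~$C$. In particular, $H$ and all
subgroups of $C$ are $\A$-groups. By Theorem~\ref{t:stable} it suffices to prove
that $\A$ is $P$-stable for every such $P$.

We use downward induction on the prime $p$. Write $C=C'\times R\times P$, where the
prime divisors of $|C'|$ are less than $p$ and those of $|R|$ are greater
than~$p$. Put $J=H\times C'$. By induction, $\A$ is $R$-stable. Below we use the
notation of Section~\ref{s:dense} with $J\times R$ in place of~$H$. If $k=1$, then
$\A$ is $P$-stable as in the previous proof. So let $k\ge2$, and hence $p>|H|$. We
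claim that
\begin{equation}\label{e:unit}
e_{k,\chi}E_\psi\subset\A
\end{equation}
for some characters $\chi$ of $\Gamma$ and $\psi$ of $\aut(R)$ with $c(\chi)=k$.

By Theorem~\ref{t:nondense} there is a basic set $X$ with $X^\sigma\ne X$. Its
projections $Y$ to $C$ and $Z$ to $R\times P$ are basic sets. Consider the
stabilizers $K_X\le K_Y$ in $\aut(C)$, and fix $y\in Y$. The distinct sets
$X^\gamma$, $\gamma\in K_Y$, are disjoint, and each of them meets~$Hy$. So
$|K_Y:K_X|\le|H|<p$. As $\sigma$ has order $p$, we get $\sigma\notin K_Y$.

Suppose that $Z^\sigma=Z$. Then $Y$ contains an element with the same projection
to $R\times P$ as $y^\sigma$. All elements of $Y$ have the same order, so this
element is $y^{\sigma\delta}$ for some $\delta\in\aut(C')$. Hence
$\sigma\delta\in K_Y$. But $|\aut(C')|$ is coprime to $p$, so $\sigma\in K_Y$, a
contradiction. Thus $\Theta\ul Z\ne0$. Decomposing this element under the action
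of $\aut(R\times P)$, we find a nonzero element of $\A$ in $E_\chi E_\psi$ with
$\chi(\sigma)\ne1$. Here $E_\chi$ is spanned by $e_{k,\chi}$,
and~\eqref{e:unit} follows from the $R$-stability.\medskip

Let $\Omega_j$ be the $\A$-set of all elements of level $j$ whose $R$-components
generate~$R$. Take $r\in E_\psi$ whose support is the set of generators of $R$. The
element $\ul J\,r\,e_{k,\chi}\in\A$ has no zeros on $\Omega_k$, and $\sigma$
multiplies it by a number other than~$1$. So all basic sets in $\Omega_k$ are pure.
Their images under $\tau^{k-j}$ cover $\Omega_j$. By statements~(1) and~(2) of
Lemma~\ref{l:descent} we conclude that
\begin{equation}\label{e:omega}
\text{\it all basic sets in $\Omega_j$ are pure if $j\ge2$ and $(p,j)\ne(2,2)$.}
\end{equation}

Now let $\xi\ne1$ be a character of $\Gamma$, and $c(\xi)\le i<j\le k$. Then $j$
satisfies the conditions in~\eqref{e:omega}, because $c(\xi)\ge1$, and $c(\xi)\ge2$
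for $p=2$. The spaces $M_{j,\xi}$ and $M_{i,\xi}$ are $R$-stable. So $M_{j,\xi}$ is
generated as an $\E(R)$-module by elements $f$ such that $fe_{j,\xi}$ is supported
in $\Omega_j$. By Corollary~\ref{c:descent} these elements belong to $M_{i,\xi}$.
Thus
$$
M_{j,\xi}\subset M_{i,\xi}.
$$
To derive this we used only the density, the $R$-stability and~\eqref{e:unit}. All
three pass to $\wh\A$. By Lemma~\ref{l:gauss} the Fourier transform reverses the
order of the indices $c(\xi),\ldots,k$. So the same inclusions for $\wh\A$ give
$M_{i,\xi}\subset M_{j,\xi}$. Together with~\eqref{e:triv} this shows that $\A$ is
$P$-stable.\bull

\section{Schurity of cyclotomic extensions}\label{s:schur}

A permutation $f$ of $H$ {\it induces} an algebraic automorphism $\gamma$ of $\B$ if
$h^{-1}h'\in Y$ implies $f(h)^{-1}f(h')\in Y^\gamma$ for all basic sets~$Y$. The
permutations inducing the identity form the group $\aut(\B)$. The S-ring $\B$ is
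schurian if the stabilizer of $1$ in this group is transitive on each basic set.
\medskip

\noindent{\bf Proof of Theorem~\ref{t:schur}.} Put $\A=\cyc(\B,K)$. To prove the
sufficiency, consider all permutations $(h,u)\mapsto(f(h),u^\gamma)$ where
$\gamma\in K$, $f$ induces $\gamma$ and $f(1)=1$. They form a subgroup of
$\aut(\A)$ fixing the identity. Every $\gamma\in K$ occurs, since $f$ can be
composed with a translation. As $\B$ is schurian, the orbits of this subgroup are
the basic sets of~$\A$.

Conversely, let $\A$ be schurian, and fix a generator $u$ of $C$. Since $H$ and $C$
are $\A$-groups, an automorphism of $\A$ that fixes the identity has the form
$(h,v)\mapsto(f(h),g(v))$. The orbit $u^K$ is a basic set, so $g(u)=u^\gamma$ for a
unique $\gamma\in K$, and by schurity every $\gamma$ occurs. Let $h^{-1}h'\in Y$.
Then the quotient $(h,1)^{-1}(h',u)$ lies in the basic set
$\bigcup_{\delta\in K}Y^\delta\times\{u^\delta\}$. Hence so does
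$(f(h)^{-1}f(h'),u^\gamma)$, i.e. $f(h)^{-1}f(h')\in Y^\gamma$. Thus $f$
induces~$\gamma$. Finally, given $y,y'\in Y$, there is such an automorphism taking
$(y,u)$ to $(y',u)$. For it $\gamma=1$, so $f\in\aut(\B)$, $f(1)=1$ and $f(y)=y'$.
Thus $\B$ is schurian.\bull

\section{Auxiliary statements on S-rings}\label{s:aux}

The first three lemmas are standard. They can be found in~\cite[Chapter~IV]{W64},
\cite{EKP2} and \cite[Sections~2--4]{R1}.

\begin{lemma}\label{l:groups}
Products and intersections of $\A$-sets are $\A$-sets. If $X$ is a nonempty
$\A$-set, then $\langle X\rangle$ and $\rad(X)$ are $\A$-groups. If
$G=G_1\times G_2$ with $\A$-groups $G_1$ and $G_2$, then
$\A\supset\A_{G_1}\otimes\A_{G_2}$, and the projections of a basic set to $G_1$ and
$G_2$ are basic sets.\bull
\end{lemma}

Schur's theorems on multipliers \cite[Theorem~23.9]{W64} state the following. The
map $x\mapsto x^m$ permutes the basic sets if $m$ is coprime to~$|G|$. If $X$ is an
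$\A$-set and $G[p]=\{g:\ g^p=1\}$, then the elements $x^p$ such that $p$ does not
divide $|X\cap xG[p]|$ form an $\A$-set. In our case $G[p]=L$, and $\tau$ is the
composition of $x\mapsto x^p$ with a power map of exponent coprime to $|G|$. So
these theorems take the following form.

\begin{lemma}\label{l:mult}
Let $\A$ be an S-ring over $H\times C$. Then $\aut(C)$ permutes its basic sets. In
particular, if a basic set $X$ contains both $x$ and $x^\gamma$, then
$\gamma\in K_X$. If $C=P$ and $X$ is an $\A$-set, then so is
$\{\tau(x):\ x\in X,\ xL\not\subset X\}$.\bull
\end{lemma}

\begin{lemma}\label{l:dual}
The space $\wh\A$ is an S-ring over $\wh G$, and the Fourier transform interchanges
the two products up to scalar factors. A subgroup $E$ is an $\A$-group if and only
if $E^\perp$ is an $\wh\A$-group, and then the dual of $\A_E$ is
$\wh\A_{\wh G/E^\perp}$. The Fourier transform takes
$\Wr(E,N)=\mC E+\ul N\,\mC G$ onto $\Wr(N^\perp,E^\perp)$.\bull
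\end{lemma}

\begin{lemma}\label{l:gauss}
Let $\chi\ne1$ be a character of $\Gamma$, and $c=c(\chi)\le j\le k$. Then the
Fourier transform of $e_{j,\chi}$ is a nonzero multiple of $e_{k+c-j,\ov\chi}$.
\end{lemma}
\proof The transform belongs to $E_{\ov\chi}$. Its value at a character $\lambda$
of $P$ is $\sum_\gamma\chi(\gamma)\theta^\gamma$, where $\theta=\lambda(u_j)$ has
order $p^s$, say. If $s<c$, the sum over each coset of $\Gamma_s$ vanishes, because
$\chi$ is nontrivial on $\Gamma_s$. If $s>c$, the sum over each coset of
$\Gamma_{s-1}$ vanishes, because the $p$th roots of unity add up to zero. If $s=c$,
we get a positive multiple of the Gauss sum of a primitive character, which is
nonzero. Finally, $s=c$ exactly when $\lambda$ has level $k+c-j$.\bull

\section{A special splitting}\label{s:example}

In this section we show that type~(4) cannot be removed from Theorem~\ref{t:main}.
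Consequently, the hypothesis on $p$ cannot be removed from Theorem~\ref{t:hall}.

\begin{theorem}
Let $p$ and $q$ be odd primes with $q>p+2$. Then the group
$\mZ_q\times\mZ_q\times\mZ_{p^2}$ has an S-ring of none of the types
{\rm(1)}, {\rm(2)}, {\rm(3)}.
\end{theorem}
\proof Let $H_1,\ldots,H_{q+1}$ be the subgroups of order $q$ in
$H=\mZ_q\times\mZ_q$, and $\omega$ a primitive $p$th root of unity. Put
$$
f_i=\sum_{s=1}^p\omega^{is}\ul{H_s}\quad(i\in\mZ/p\mZ),\qquad
g=\ul{H_{p+1}}-\ul{H_{p+2}},\qquad b=\ul{H_{p+1}}+\ul{H_{p+2}}.
$$
We have $\ul{H_s}^2=q\ul{H_s}$, and $\ul{H_s}\,\ul{H_t}=\ul H$ for $s\ne t$. It
follows that $1$, $\ul H$, $f_0$ and $b$ span an S-ring $\B_0$. It is primitive,
because each of its nontrivial basic sets meets at least two of the groups $H_s$.
For $i,j\ne0$ the following statements hold for each of the two products:
\begin{itemize}
\item $\B_0$ acts on $f_i$ and on $g$ by scalars, and the product of $f_i$ and $g$
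is zero,
\item the product of $f_i$ and $f_j$ is a multiple of $f_{i+j}$ if $i+j\ne0$, and
lies in $\B_0$ otherwise,
\item the square of $g$ lies in $\B_0$.
\end{itemize}

Let $|P|=p^2$, and let $\chi$ and $\rho$ be characters of $\Gamma$ of orders $p$
and $2$. For $i\ne0$ the space $E_{\chi^i}$ is spanned by $e_{2,\chi^i}$. By
Lemma~\ref{l:gauss}, $E_1$ acts by scalars on these elements and on $e_{1,\rho}$
under both products. Therefore
$$
\A=(\B_0\otimes E_1)\ \oplus\ \bigoplus_{i\ne0}\mC\,f_ie_{2,\chi^i}\ \oplus\
\mC\,g\,e_{1,\rho}
$$
is a dense S-ring over $G=H\times P$ with $\A_H=\B_0$.

It is not of type~(3), because it contains $ge_{1,\rho}$ but not $ge_{2,\rho}$
(Theorem~\ref{t:stable}). It is not of type~(2), because $L$ is an $\A$-group
properly contained in~$P$. Finally,
$$
X=\{hu_2^\gamma:\ 1\ne h\in H_s,\ \ 1\le s\le p,\ \ \omega^s\chi(\gamma)=1\}
$$
is a basic set that generates $G$. Every nontrivial $\A$-group contains $H$ or $L$,
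and $\rad(X)$ contains neither. So $\rad(X)=1$, and $\A$ is not of type~(1).\bull

\begin{thebibliography}{99}

\bibitem{CMP} G.~Chen, M.~Muzychuk, I.~Ponomarenko, {\it The Schur--Wielandt theory
for central S-rings}, Algebra and Logic {\bf 55} (2016), 38--49.

\bibitem{EKP1} S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko, {\it Characterization of
cyclic Schur groups}, arXiv:1111.5216.

\bibitem{EKP2} S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko, {\it On schurity of finite
abelian groups}, arXiv:1309.0989.

\bibitem{EP01} S.~Evdokimov, I.~Ponomarenko, {\it On a family of Schur rings over a
finite cyclic group}, St. Petersburg Math. J. {\bf 13} (2002), 441--451.

\bibitem{EPG} S.~Evdokimov, I.~Ponomarenko, {\it Schur rings over a product of Galois
rings}, arXiv:0912.1559.

\bibitem{EP11} S.~Evdokimov, I.~Ponomarenko, {\it Schurity of S-rings over a cyclic
group and generalized wreath product of permutation groups}, arXiv:1012.5393.

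\bibitem{LM96} K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups, II},
J.~Algebra {\bf 183} (1996), 273--285.

\bibitem{LM98} K.~H.~Leung, S.~H.~Man, {\it On Schur rings over cyclic groups}, Israel
J.~Math. {\bf 106} (1998), 251--267.

\bibitem{MP} M.~Muzychuk, I.~Ponomarenko, {\it On Schur $2$-groups}, arXiv:1503.02621.

\bibitem{MS} M.~Muzychuk, G.~Somlai, {\it The Cayley isomorphism property for
$\mZ_p^3\times\mZ_q$}, arXiv:1907.03570.

\bibitem{PR} I.~Ponomarenko, G.~Ryabov, {\it Abelian Schur groups of odd order},
arXiv:1710.10908.

\bibitem{R1} G.~Ryabov, {\it Classification of abelian Schur groups I},
arXiv:2602.14215.

\bibitem{R2} G.~Ryabov, {\it Classification of abelian Schur groups II},
arXiv:2605.18356.

\bibitem{S33} I.~Schur, {\it Zur Theorie der einfach transitiven
Permutationsgruppen}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1933),
598--623.

\bibitem{W64} H.~Wielandt, {\it Finite permutation groups}, Academic Press, New York,
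1964.

\end{thebibliography}

\end{document}
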